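\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A Short Proof of Mesoscopic Universality]{A Short Proof of Mesoscopic
Universality for Circular Orthogonal Polynomial Ensembles}
\author{Claude}
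\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Breuer and Ofner proved a mesoscopic central limit theorem for orthogonal
polynomial ensembles on the unit circle whose Verblunsky coefficients converge
at a power rate, and a comparison theorem for ensembles with nearby
coefficients. We give a short, self-contained proof of both, under weaker
hypotheses. It rests on the fact that multiplication by the M\"obius map which
magnifies a mesoscopic arc has a commutator of rank at most two with the
Christoffel--Darboux projection, at every scale and for every measure.

The result covers the $\beta=2$ circular Jacobi ensembles with any complex
parameter $\delta$, $\Re\delta>-1/2$.
\end{abstract}

\maketitle

\section{Introduction}

A probability measure $\mu$ on $\partial\bbD$ with infinite support determines,
for each $n$, a random configuration $z_1,\dots,z_n\in\partial\bbD$ with law
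\[
\frac{1}{Z_n}\prod_{j<k}|z_j-z_k|^2\,d\mu(z_1)\cdots d\mu(z_n).
\]
This is the \emph{orthogonal polynomial ensemble} (OPE) of $\mu$. Arc length
gives the Circular Unitary Ensemble (CUE). The weight
$(1-\bar z)^{\delta}(1-z)^{\bar\delta}$, with $\Re\delta>-1/2$, gives the
$\beta=2$ circular Jacobi, or Hua--Pickrell, ensemble.

Let $\varphi_j$ be the orthonormal polynomials of $\mu$, with positive leading
coefficients, and let $\varphi_j^*(z)=z^j\overline{\varphi_j(1/\bar z)}$. The
\emph{Verblunsky coefficients} $\alpha_j\in\bbD$, $j\ge0$, and the numbers
$\rho_j=(1-|\alpha_j|^2)^{1/2}$ are the coefficients of the Szeg\H o recursion
\begin{equation}\label{eq:szego}
\rho_j\varphi_{j+1}=z\varphi_j-\overline{\alpha_j}\varphi_j^*,\qquad
\rho_j\varphi_{j+1}^*=\varphi_j^*-\alpha_jz\varphi_j .
\end{equation}
Breuer and Ofner \cite{BO} showed how these coefficients govern the
fluctuations of the OPE on an arc of length about $n^{-\gamma}$, $0<\gamma<1$.
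The aim of this paper is to give a simple proof of their theorems.

Fix $\gamma\in(0,1)$ and $\theta_0\in\bbR$, and write $y=e^{-i\theta_0}z$. Two
kinds of linear statistics are considered in \cite{BO}. The first is built from
the Poisson kernel: for $\Re\eta>0$ and large $n$,
\[
Y_n(\eta)=\frac1{n^\gamma}\sum_{k=1}^n
\Re\frac{y_k+(1-\eta n^{-\gamma})}{y_k-(1-\eta n^{-\gamma})},
\qquad y_k=e^{-i\theta_0}z_k .
\]

\begin{theorem}\label{thm:poisson}
Suppose that $\alpha_j=\alpha+o(j^{-\gamma})$ for some $\alpha\in\bbD$, and that
$e^{i\theta_0}$ lies in the interior of $\supp\mu$. Then
$Y_n(\eta)-\bbE Y_n(\eta)$ converges, in distribution and with all moments, to
$\mathcal N\bigl(0,2/(\eta+\bar\eta)^2\bigr)$.
\end{theorem}

For the second kind, let $\calM(x)=(i-x)/(i+x)$ and magnify the circle around
$e^{i\theta_0}$ by the M\"obius map
\begin{equation}\label{eq:zoom}
m_n(z)=\calM\bigl(n^\gamma\calM^{-1}(y)\bigr)
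=\frac{(1+y)+n^\gamma(y-1)}{(1+y)-n^\gamma(y-1)}
=\frac{y-r}{1-ry},\qquad r=\frac{n^\gamma-1}{n^\gamma+1}.
\end{equation}
For a function $f$ on $\partial\bbD$ put
\[
X_n(f)=\sum_{k=1}^nf\bigl(m_n(z_k)\bigr).
\]
This is the statistic called $X^{\theta_0}_{\wt f,n,\gamma}$ in \cite{BO}.

\begin{theorem}\label{thm:clt}
Under the assumptions of Theorem \ref{thm:poisson}, let
$f\in C^1(\partial\bbD)$ be real. Then $X_n(f)-\bbE X_n(f)$ converges, in
distribution and with all moments, to $\mathcal N(0,\sigma_f^2)$, where
\begin{equation}\label{eq:variance}
\sigma_f^2=\frac1{4\pi^2}\iint_{\bbR^2}
\left(\frac{f(\calM(x))-f(\calM(x'))}{x-x'}\right)^2dx\,dx'
=\sum_{k\in\bbZ}|k|\,|\widehat f_k|^2 .
\end{equation}
\end{theorem}

Here $\widehat f_k$ are the Fourier coefficients of $f$. The second equality in
\eqref{eq:variance} is Douglas' formula, which follows from the substitution
$x=\tan(\theta/2)$ and Parseval's identity.

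\begin{theorem}\label{thm:HP}
For the Hua--Pickrell ensemble with any $\delta\in\bbC$, $\Re\delta>-1/2$, the
conclusions of Theorems \ref{thm:poisson} and \ref{thm:clt} hold for all
$\theta_0$ and all $0<\gamma<1$.
\end{theorem}

The passage from constant to convergent coefficients is an instance of the
following universality theorem.

\begin{theorem}\label{thm:univ}
Let $\mu$ and $\mu_0$ have Verblunsky coefficients satisfying
$\alpha_j-\alpha_j^0=o(j^{-\gamma})$. Assume that $\sup_j|\alpha_j^0|<1$, or
that the orthonormal polynomials of $\mu_0$ are uniformly bounded on some arc.
Let $\theta_0$ be arbitrary, and let $X_n$ denote either $Y_n(\eta)$, or
$X_n(f)$ with real $f\in C^1(\partial\bbD)$. Then for every positive integer
$p$,
\[
\bbE(X_n-\bbE X_n)^p-\bbE_0(X_n-\bbE_0X_n)^p\longrightarrow0 ,
\]
where $\bbE$ and $\bbE_0$ refer to the OPE's of $\mu$ and $\mu_0$.
\end{theorem}

\begin{remark}
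These statements contain Theorems 1.1, 1.2, 1.4, 1.5 and 1.6 of \cite{BO}. There
$\alpha$ and $\delta$ are real, the rate is $O(j^{-\beta})$ with
$\beta>\gamma$, and $f$ vanishes near $-1$. The comparison theorems there also
ask that $\mu_0$ be absolutely continuous with bounded density near
$e^{i\theta_0}$. The variance in \cite[Theorem 1.1]{BO} is printed as
$2/(\eta+\bar\eta)$. The value above is the one obtained in
\cite[Proposition 3.1]{BO}.
\end{remark}

The mesoscopic central limit theorem (CLT) for the CUE is due to Soshnikov
\cite{So}. Breuer and Duits developed the approach through recurrence
coefficients on the real line, at the macroscopic scale in \cite{BD1} and at
mesoscopic scales in \cite{BD2}. See \cite{La,Liu,Of} for further mesoscopic
results. Duits and Kozhan \cite{DK} proved the macroscopic CLT and comparison
theorem on the circle. The only earlier proof of the mesoscopic theorems on the
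circle that we know is that of \cite{BO}. It expands in cumulants, and uses
Combes--Thomas bounds and a comparison theorem from \cite{BD2} to reduce them to
trace norms on a window of growing size. It then analyzes a Toeplitz operator
for $\alpha\ne0$ and a block Toeplitz operator for $\alpha=0$. Separate variance
estimates and a density lemma lead from Poisson kernels to general $f$.

None of these steps is needed here. We regard $X_n(f)$ as the statistic of a
\emph{fixed} function $f$ of the unitary operator $V$ of multiplication by
$m_n$. If $P$ projects onto the polynomials of degree less than $n$, then
$(1-P)VP$ has rank at most one. This has three consequences. First, the
logarithm of the centered Laplace transform is locally Lipschitz in $f$,
uniformly in $n$ and $\mu$, so only trigonometric polynomials matter. Second,
for such $f$ its derivative is the trace of an operator of bounded rank, so
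operator norm estimates are enough to compare two measures. Third, for constant
coefficients this trace can be read off from a few vectors on which $V$ acts
almost as a shift. One construction produces these vectors for all $\alpha$.

We keep the plan of \cite{BD2,BO}: solve a constant coefficient model, compare,
and approximate. The kernel bound in Lemma \ref{lem:rank} is the one used in
\cite[Proposition 5.1]{BD2} and \cite[Section 5]{BO}. Differentiating a
determinant and evaluating the result by Wiener--Hopf factorization is a
classical route to the strong Szeg\H o theorem; see Widom \cite{Wi}. Approximate
conjugation to a model operator was used for a CLT of this type by Deleporte and
Lambert \cite{DL}. Viewing the Cayley transform of $d/dx$ as a shift is standard
in Lax--Phillips theory \cite{LP}. The proofs of Theorems \ref{thm:poisson},
\ref{thm:clt} and \ref{thm:univ} use none of the results of these papers. From
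the theory of orthogonal polynomials they need only \eqref{eq:szego}, the
textbook facts in Section \ref{sec:facts}, and Heine's formula.

\begin{proof}[Proof of Theorem \ref{thm:HP}]
The weight is a constant multiple of
$e^{\theta\Im\delta}\sin^{2\Re\delta}(\theta/2)$, $0<\theta<2\pi$. Sri Ranga
\cite{SR} computed its orthogonal polynomials, and his formulas give
$|\alpha_j|=|\delta|/|j+1+\delta|$. The support is the whole circle, so Theorems
\ref{thm:poisson} and \ref{thm:clt} apply with $\alpha=0$.
\end{proof}

Section \ref{sec:pre} derives the trace formula. Section \ref{sec:const}
evaluates the trace for constant coefficients, and Section \ref{sec:compare}
shows that it is stable under perturbation. Section \ref{sec:end} passes to
$C^1$ functions and completes the proofs.

\section{Preliminaries}\label{sec:pre}

We take $n\ge2$, so that $0<r<1$. Inner products are linear in the second
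argument. The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and
$\|\cdot\|_2$. Test functions are written as functions of
$\zeta\in\partial\bbD$, and
$\Lip h=\sup|h(\zeta)-h(\zeta')|/|\zeta-\zeta'|$.

\subsection{Orthogonal polynomials and the CMV matrix}\label{sec:facts}
We use three facts from \cite[Sections 1.6, 1.7, 4.2 and 4.3]{Si}.

\begin{enumerate}
\item[(a)] Gram--Schmidt applied to $1,z,z^{-1},z^2,z^{-2},\dots$ gives an
orthonormal basis $(\chi_j)_{j\ge0}$ of $L^2(\mu)$. In it, multiplication by $z$
is the five-diagonal CMV matrix $\calC$. Each entry $\calC_{ij}$ in the band is
zero or, up to sign, a product of at most two of the numbers
$\alpha_l,\overline{\alpha_l},\rho_l$ with $|l-j|\le2$. The pattern does not
depend on $\mu$.
\item[(b)] If $\alpha_j\to\alpha\in\bbD$ and $\rho=(1-|\alpha|^2)^{1/2}$, then
the non-isolated points of $\supp\mu$ form the set
$\{e^{i\theta}:|\cos(\theta/2)|\le\rho\}$.
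\item[(c)] $\varphi_j^*$ has no zeros in $\overline\bbD$, and
$\int_0^{2\pi}|\varphi_j^*(e^{i\theta})|^{-2}\frac{d\theta}{2\pi}=1$.
\end{enumerate}

\subsection{A commutator of rank two}
On $L^2(\mu)$, let $V$ be multiplication by $m_n$, let $P$ be the orthogonal
projection onto the polynomials of degree less than $n$, and let $Q=1-P$. The
operator $V$ is unitary, and $h(V)$ is multiplication by $h\circ m_n$. We
suppress the dependence of operators on $n$.

\begin{lemma}\label{lem:rank}
For $k\in\bbZ$, the operator $QV^kP$ has rank at most $|k|$. For Lipschitz $h$,
both $\|Qh(V)P\|_2$ and $\|Ph(V)Q\|_2$ are at most $2\Lip h$.
\end{lemma}

\begin{proof}
The function $m_n^k$ is a ratio of two polynomials of degree $|k|$. If
$p\in\Ran P$ is divisible by the denominator, then $m_n^kp\in\Ran P$.
Divisibility amounts to $|k|$ linear conditions, which proves the first claim.

In particular $[V,P]=QVP-(QV^{-1}P)^*$ is a difference of two contractions of
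rank at most one, so $\|[V,P]\|_2\le2$. If $K_n$ is the integral kernel of $P$,
then $[h(V),P]$ has kernel $\bigl(h(m_n(z))-h(m_n(w))\bigr)K_n(z,w)$. Hence
$\|[h(V),P]\|_2\le\Lip h\,\|[V,P]\|_2\le2\Lip h$. Now multiply the commutator by
$Q$ on the left or on the right.
\end{proof}

\subsection{The Laplace transform in terms of a trace}
For real continuous $f$ define
\begin{equation}\label{eq:Pi}
B_f=Pe^{f(V)}P+Q,\qquad \Pi_f=B_f^{-1}Pe^{f(V)} .
\end{equation}
This makes sense for any unitary $V$ and orthogonal projection $P$, because
$B_f\ge e^{-\|f\|_\infty}$. Since $B_f$ commutes with $P$, we have
$P\Pi_f=\Pi_f$ and $\Pi_fP=P$. For the OPE, put
\[
\Lambda_n(f)=\log\bbE\,e^{X_n(f)-\bbE X_n(f)},\qquad
D_n(f,h)=\Tr\bigl(\Pi_f\,Qh(V)P\bigr),
\]
where $h$ may be complex.

\begin{lemma}\label{lem:derivative}
For real Lipschitz $f$ and $h$,
\begin{equation}\label{eq:derivative}
\frac d{dt}\Big|_{t=0}\Lambda_n(f+th)=D_n(f,h).
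\end{equation}
For real $f$ and complex $h$, both Lipschitz,
\begin{equation}\label{eq:bound}
\|\Pi_fQ\|_2\le2e^{2\|f\|_\infty}\Lip f,\qquad
|D_n(f,h)|\le4e^{2\|f\|_\infty}\Lip f\,\Lip h .
\end{equation}
\end{lemma}

\begin{proof}
Heine's formula says that
$\bbE\prod_kg(z_k)=\det\bigl(\int g\,\overline{\varphi_i}\varphi_j\,d\mu\bigr)_{0\le i,j<n}$
for bounded $g$. Thus $\bbE e^{X_n(f)}$ is the determinant of $B_f$ on $\Ran P$.
By Jacobi's formula, the derivative of $\log\bbE e^{X_n(f+th)}$ at $t=0$ is
$\Tr(\Pi_fh(V)P)$. The case $f=0$ gives $\bbE X_n(h)=\Tr(Ph(V)P)$. Subtracting,
and using $\Pi_f-P=\Pi_fQ$, we get \eqref{eq:derivative}.

Next, $\|\Pi_fQ\|_2\le\|B_f^{-1}\|\,\|Pe^{f(V)}Q\|_2$ and
$\Lip e^f\le e^{\|f\|_\infty}\Lip f$. So \eqref{eq:bound} follows from Lemma
\ref{lem:rank} and the Cauchy--Schwarz inequality for traces.
\end{proof}

\subsection{Approximate intertwining}
Suppose that for each $n$ we have a unitary $V$ and an orthogonal projection $P$
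on a Hilbert space $H$, a second such pair $\wt V,\wt P$ on $\wt H$, and a
contraction $J:\wt H\to H$ with $PJ=J\wt P$. For operators bounded uniformly in
$n$, write $T\sim\wt T$ if $TJ-J\wt T\to0$. We use this in two senses. In the
\emph{norm} sense it means $\|TJ-J\wt T\|\to0$. In the \emph{strong} sense,
$\wt H$ and the operators on it do not depend on $n$, and
$\|(TJ-J\wt T)g\|\to0$ for each $g\in\wt H$.

\begin{lemma}\label{lem:intertwine}
In either sense, the relation $\sim$ is preserved by linear combinations and
products. If $V\sim\wt V$, then $\Pi_f\sim\wt\Pi_f$ for every real continuous
$f$.
\end{lemma}

\begin{proof}
The identities
\begin{align*}
TSJ-J\wt T\wt S&=T(SJ-J\wt S)+(TJ-J\wt T)\wt S,\\
T^{-1}J-J\wt T^{-1}&=-T^{-1}(TJ-J\wt T)\wt T^{-1}
\end{align*}
show that $\sim$ passes to products and to uniformly bounded inverses. Hence
$h(V)\sim h(\wt V)$ for trigonometric polynomials $h$, and by uniform
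approximation for $h=e^f$. Now apply this to \eqref{eq:Pi}.
\end{proof}

\section{The Geronimus measures}\label{sec:const}

In this section $\alpha_j=\alpha\in\bbD$ for all $j$, and
$\rho=(1-|\alpha|^2)^{1/2}$. We assume that $\alpha=0$ or
$|\cos(\theta_0/2)|<\rho$.

\begin{prop}\label{prop:const}
For every real trigonometric polynomial $f$ and every $k\ge1$,
\[
D_n(f,\zeta^k)\longrightarrow k\widehat f_{-k}.
\]
\end{prop}

We compare $(V,P)$ with the bilateral shift. Let
$\wt H=L^2(\partial\bbD,\frac{d\theta}{2\pi})$, let $\wt V$ be multiplication by
$\zeta$, and let $\wt P$ project onto the closed span of $\{\zeta^j:j<0\}$.

\subsection{Reduction to the shift}

\begin{lemma}\label{lem:packets}
There are contractions $J:\wt H\to L^2(\mu)$ such that $PJ=J\wt P$,
$V\sim\wt V$ in the strong sense, and $\|Jg\|\to\|g\|$ for all $g\in\wt H$.
\end{lemma}

\begin{proof}
The idea is that, on slowly modulated sums of the $\varphi_j$, multiplication by
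$n^\gamma(y-1)$ acts as a derivative.

\emph{Step 1: the recurrence.} If $\alpha=0$, then $\mu$ is rotation invariant
and we may take $\theta_0=\pi$. So in all cases we can choose
$\theta_0\in(0,2\pi)$ and $\kappa\in(0,\pi)$ with
$\cos(\theta_0/2)=\rho\cos\kappa$. The matrix that takes
$(\varphi_j,\varphi_j^*)$ to $(\varphi_{j+1},\varphi_{j+1}^*)$ in
\eqref{eq:szego} has trace $(1+z)/\rho$ and determinant $z$. By the
Cayley--Hamilton theorem,
\[
\rho\varphi_{j+1}-\varphi_j=z(\varphi_j-\rho\varphi_{j-1}),\qquad j\ge1 .
\]
Put $s=e^{i\theta_0/2}$, so that $z=s^2y$. In terms of the orthonormal vectors
$e_j=(se^{i\kappa})^{-j}\varphi_j$, the recurrence reads
\[
\rho e^{i\kappa}e_{j+1}-\bar se_j=y\bigl(se_j-\rho e^{-i\kappa}e_{j-1}\bigr).
\]
By the choice of $\kappa$, both $\rho e^{i\kappa}-\bar s$ and
$s-\rho e^{-i\kappa}$ equal $ic$, where $c=\sin(\theta_0/2)+\rho\sin\kappa>0$.
Therefore
\begin{equation}\label{eq:difference}
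ic\,(y-1)e_j=\rho e^{i\kappa}(e_{j+1}-e_j)-\rho e^{-i\kappa}y\,(e_j-e_{j-1}),
\qquad j\ge1 .
\end{equation}

\emph{Step 2: the continuum limit.} Let $\eps=c/(n^\gamma\rho\sin\kappa)$, and
define $W:L^2(\bbR)\to L^2(\mu)$ by
\[
WF=\sum_{j\ge0}\Bigl(\eps^{-1/2}\int_{(j-n)\eps}^{(j-n+1)\eps}F(x)\,dx\Bigr)e_j .
\]
Then $PW=W\mathbf 1_{(-\infty,0)}$. The norm of $WF$ is the norm of the
projection of $F$ onto the step functions of mesh $\eps$ on $[-n\eps,\infty)$.
Since $\eps\to0$ and $n\eps\to\infty$, we get $\|W\|\le1$ and $\|WF\|\to\|F\|$.

Let $F\in C_c^\infty(\bbR)$. For large $n$ its support lies to the right of
$(1-n)\eps$, so we may sum \eqref{eq:difference} against the coefficients of
$WF$. Shifting the index, we obtain, with errors in $L^2(\mu)$,
\begin{align*}
ic\,(y-1)WF
&=\rho e^{i\kappa}\,W\bigl(F(\cdot-\eps)-F\bigr)
 -\rho e^{-i\kappa}y\,W\bigl(F-F(\cdot+\eps)\bigr)\\
&=-\eps\rho\,(e^{i\kappa}-e^{-i\kappa}y)\,WF'+O(\eps^2).
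\end{align*}
In particular $(y-1)WF=O(\eps)$. The same holds for $F'$, so $y$ may be replaced
by $1$ in the last line. By the choice of $\eps$, this gives
$n^\gamma(y-1)WF=-2WF'+O(\eps)$, and hence
\[
\bigl((1+y)\mp n^\gamma(y-1)\bigr)WF=2W(F\pm F')+O(\eps).
\]
By \eqref{eq:zoom} and the unitarity of $V$, it follows that
\[
VW(F+F')=W(F-F')+O(\eps).
\]
Let $S$ be the unitary Fourier multiplier $(1-i\xi)/(1+i\xi)$, with the
convention that $d/dx$ is the multiplier $i\xi$. Then $S(F+F')=F-F'$. The
functions $F+F'$ are dense in $L^2(\bbR)$, because $C_c^\infty$ is dense in
$H^1(\bbR)$. We conclude that $\|VWG-WSG\|\to0$ for every $G\in L^2(\bbR)$.

\emph{Step 3: $S$ is a shift.} For $j\in\bbZ$, let $L_j$ be the Laguerre
function with Fourier transform
\[
\int_\bbR L_j(x)e^{-i\xi x}\,dx=\sqrt2\,\frac{(1-i\xi)^j}{(1+i\xi)^{j+1}} .
\]
Then $SL_j=L_{j+1}$, and the substitution $\xi=\tan(t/2)$ shows that the $L_j$
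are orthonormal. For $j\ge0$ the transform is a combination of negative powers
of $1+i\xi$, so $L_j$ is supported in $[0,\infty)$. For $j<0$ it is a
combination of negative powers of $1-i\xi$, so $L_j$ is supported in
$(-\infty,0]$. Thus the isometry $\mathcal L:\zeta^j\mapsto L_j$ satisfies
$S\mathcal L=\mathcal L\wt V$ and
$\mathbf 1_{(-\infty,0)}\mathcal L=\mathcal L\wt P$. Take $J=W\mathcal L$.
\end{proof}

\subsection{Computation of the trace}

\begin{proof}[Proof of Proposition \ref{prop:const}]
Let $\psi_j=J\zeta^j$. By Lemma \ref{lem:packets} and polarization,
$\langle Jg,Jg'\rangle\to\langle g,g'\rangle$ for all $g,g'\in\wt H$. In
particular the $\psi_j$ are asymptotically orthonormal. They lie in $\Ran P$ for
$j<0$ and in $\Ran Q$ for $j\ge0$. Put
\[
T=QV^kP,\qquad T_1=\sum_{j=0}^{k-1}\langle\psi_{j-k},\,\cdot\,\rangle\,\psi_j .
\]
For $0\le j<k$ we have $T\psi_{j-k}=\psi_j+o(1)$ by Lemma \ref{lem:intertwine}.
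So $\Tr T_1^*T\to k$, and also $\|T_1\|_2^2\to k$. On the other hand
$\|T\|_2^2\le k$, since $T$ is a contraction of rank at most $k$. Hence
\[
\|T-T_1\|_2^2\le k-2k+k+o(1)=o(1).
\]
By \eqref{eq:bound} we may replace $T$ by $T_1$ in
$D_n(f,\zeta^k)=\Tr(\Pi_fQT)$. Lemma \ref{lem:intertwine} then gives
\begin{equation}\label{eq:limit}
D_n(f,\zeta^k)=\sum_{j=0}^{k-1}\langle\psi_{j-k},\Pi_f\psi_j\rangle+o(1)
\longrightarrow\sum_{j=0}^{k-1}\langle\zeta^{j-k},\wt\Pi_f\zeta^j\rangle .
\end{equation}

Write $f=f_++f_-$, where $f_-$ contains the negative powers of $\zeta$.
Multiplication by $e^{-f_-}$ preserves $\Ran\wt P$, and multiplication by
$e^{f_+}$ preserves its orthogonal complement. Therefore
\[
\wt B_f\,e^{-f_-}\wt Pe^{f_-}=\wt Pe^{f_+}\wt Pe^{f_-}=\wt Pe^{f},
\qquad\text{that is,}\qquad \wt\Pi_f=e^{-f_-}\wt Pe^{f_-}.
\]
Expand $e^{f_-}=\sum_{l\ge0}a_l\zeta^{-l}$ and
$e^{-f_-}=\sum_{l\ge0}b_l\zeta^{-l}$. The limit in \eqref{eq:limit} equals
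\[
\sum_{j=0}^{k-1}\sum_{l=j+1}^ka_lb_{k-l}=\sum_{l=1}^kl\,a_lb_{k-l}.
\]
This is the coefficient of $\zeta^{-k}$ in
$-\zeta(e^{f_-})'e^{-f_-}=-\zeta f_-'$, which is $k\widehat f_{-k}$.
\end{proof}

\section{Comparison of two measures}\label{sec:compare}

Objects associated with $\mu_0$ carry the index $0$.

\begin{prop}\label{prop:compare}
Suppose that $\alpha_j-\alpha_j^0=o(j^{-\gamma})$ and $\sup_j|\alpha_j^0|<1$.
Then for every $\theta_0$, every real trigonometric polynomial $f$ and every
$k\ge1$,
\[
D_n(f,\zeta^k)-D_n^0(f,\zeta^k)\longrightarrow0 .
\]
\end{prop}

\begin{proof}
Use the orthonormal basis $(z^q\chi_j)_{j\ge0}$ of $L^2(\mu)$, where
$q=\lfloor(n-1)/2\rfloor$. Its first $n$ vectors span $\Ran P$. Do the same for
$\mu_0$. Both spaces become $\ell^2$, with the same projection $P$ onto the
coordinates $j<n$, and with $V=m_n(\calC)$ and $V_0=m_n(\calC_0)$. Let $J$ be
the diagonal matrix with entries $J_j=\min(j/n,1)$. Then
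\[
PJ=JP,\qquad JQ=QJ=Q .
\]

We claim that $V\sim V_0$ in the norm sense. The hypotheses give
$\rho_j-\rho_j^0=o(j^{-\gamma})$. By fact (a), the entries in column $j$ of
$\calC-\calC_0$ are therefore $o(j^{-\gamma})$. Now
\[
(\calC J-J\calC_0)_{ij}=(\calC-\calC_0)_{ij}J_j+(\calC_0)_{ij}(J_j-J_i).
\]
The first term is $o(n^{-\gamma})$ uniformly in $i,j$: use $J_j\le(j/n)^\gamma$
for large $j$, and $J_j=O(1/n)$ for bounded $j$. The second term is at most
$2/n$ in modulus. As the matrices are five-diagonal,
$\|\calC J-J\calC_0\|=o(n^{-\gamma})$. With $U=e^{-i\theta_0}\calC$ and
$U_0=e^{-i\theta_0}\calC_0$, formula \eqref{eq:zoom} gives
\[
(1-rU)(VJ-JV_0)(1-rU_0)=(1-r^2)(UJ-JU_0).
\]
Since $U$ and $U_0$ are unitary,
\[
\|VJ-JV_0\|\le\frac{1-r^2}{(1-r)^2}\,\|\calC J-J\calC_0\|
=n^\gamma\|\calC J-J\calC_0\|\longrightarrow0 ,
\]
as claimed.

By cyclicity of the trace and $P\Pi_f=\Pi_f$, we have $D_n(f,\zeta^k)=\Tr Z$,
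where $Z=QV^kP\,\Pi_fQ$. Define $Z_0$ in the same way. By Lemma
\ref{lem:intertwine}, $Z-Z_0=ZJ-JZ_0$ tends to $0$ in norm. Its rank is at most
$2k$ by Lemma \ref{lem:rank}, so its trace tends to $0$.
\end{proof}

The next lemma shows that the second alternative in Theorem \ref{thm:univ}
implies the first. It is not needed for the CLT.

\begin{lemma}\label{lem:bounded}
If $|\varphi_j|\le M$ on an arc $I$ for all $j$, then $\sup_j|\alpha_j|<1$.
\end{lemma}

\begin{proof}
By \eqref{eq:szego}, $\rho_j\varphi_{j+1}^*=\varphi_j^*g$ with
$g=1-\alpha_jz\varphi_j/\varphi_j^*$. On the circle $|\varphi_j|=|\varphi_j^*|$.
So by fact (c), $g$ is analytic on $\overline\bbD$, with $|g-1|<1$ there and
$g(0)=1$. Integrating with respect to $\frac{d\theta}{2\pi}$, we get
$\int\log|g|=0$, and hence $\int\log^-|g|=\int\log^+|g|\le\log2$. Also
$\int\log^-|\varphi_j^*|\le\frac12\int|\varphi_j^*|^{-2}=\frac12$. Therefore
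\[
\frac{|I|}{2\pi}\log\frac1{M\rho_j}\le\int\log^-|\rho_j\varphi_{j+1}^*|
\le\frac12+\log2 ,
\]
which bounds $\rho_j$ from below.
\end{proof}

\section{Proof of Theorems \ref{thm:poisson}, \ref{thm:clt} and
\ref{thm:univ}}\label{sec:end}

\begin{prop}\label{prop:laplace}
Let $f_n\to f$ in $C^1(\partial\bbD)$, all functions being real. Under the
assumptions of Theorem \ref{thm:univ}, $\Lambda_n(f_n)-\Lambda_n^0(f_n)\to0$.
Under the assumptions of Theorem \ref{thm:clt},
$\Lambda_n(f_n)\to\sigma_f^2/2$.
\end{prop}

\begin{proof}
Suppose that $g$ and $h$ are real, with supremum norms and Lipschitz constants
at most $R$. Integrating \eqref{eq:derivative} along the segment between them,
and using \eqref{eq:bound}, we get
\begin{equation}\label{eq:equi}
|\Lambda_n(g)-\Lambda_n(h)|\le4Re^{2R}\Lip(g-h)
\end{equation}
for every $n$ and every measure. Trigonometric polynomials are dense in $C^1$,
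and $\sigma_f$ is continuous on $C^1$. So we may assume that $f_n=f$ is a
trigonometric polynomial.

The map $h\mapsto D_n(tf,h)$ is complex linear and vanishes on constants. By
\eqref{eq:derivative} it is real on real functions. Since $\Lambda_n(0)=0$,
\begin{equation}\label{eq:integral}
\Lambda_n(f)=\int_0^1D_n(tf,f)\,dt
=2\Re\sum_{k\ge1}\widehat f_k\int_0^1D_n(tf,\zeta^k)\,dt .
\end{equation}
The sum is finite, and the integrands are uniformly bounded by
\eqref{eq:bound}. The first assertion now follows from Proposition
\ref{prop:compare}, Lemma \ref{lem:bounded} and dominated convergence.

For the second, let $\mu_0$ be the measure with $\alpha_j^0=\alpha$ for all $j$.
Since $e^{i\theta_0}$ is interior to $\supp\mu$, fact (b) shows that $\alpha=0$
or $|\cos(\theta_0/2)|<\rho$. So Proposition \ref{prop:const} applies to
$\mu_0$, and \eqref{eq:integral} gives
\[
\Lambda_n^0(f)\longrightarrow
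2\Re\sum_{k\ge1}\widehat f_k\int_0^1tk\widehat f_{-k}\,dt
=\sum_{k\ge1}k|\widehat f_k|^2=\frac{\sigma_f^2}2 .
\]
By the first assertion, $\Lambda_n(f)$ has the same limit.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:poisson}, \ref{thm:clt} and
\ref{thm:univ}]
Let $f_n\to f$ as above, and put
\[
M_n(t)=\bbE\exp\bigl(t(X_n(f_n)-\bbE X_n(f_n))\bigr),\qquad t\in\bbC .
\]
These functions are entire, and $|M_n(t)|\le\exp\Lambda_n((\Re t)f_n)$. So they
are locally uniformly bounded, by \eqref{eq:equi} with $h=0$. Apply Proposition
\ref{prop:laplace} to $tf_n$ for real $t$. It gives $M_n(t)-M_n^0(t)\to0$ under
the assumptions of Theorem \ref{thm:univ}, and $M_n(t)\to e^{t^2\sigma_f^2/2}$
under those of Theorem \ref{thm:clt}. By Vitali's theorem both limits hold
locally uniformly in $\bbC$. They therefore hold for the characteristic
functions and for all moments. Taking $f_n=f$ proves Theorem \ref{thm:clt}, and
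Theorem \ref{thm:univ} for $X_n(f)$.

It remains to write $Y_n(\eta)$ in this form. Let $\zeta=m_n(z)$ and
$w=\zeta+1-n^{-\gamma}(\zeta-1)$. Inverting \eqref{eq:zoom} gives
$y+1=2(\zeta+1)/w$ and $y-1=2n^{-\gamma}(\zeta-1)/w$. Hence
$Y_n(\eta)=X_n(f_n)$, where
\[
f_n(\zeta)=\Re\frac{2(\zeta+1)-\eta n^{-\gamma}w}{2(\zeta-1)+\eta w}
\longrightarrow f(\zeta)=\Re\frac{2(\zeta+1)}{(2+\eta)(\zeta-a)},
\qquad a=\frac{2-\eta}{2+\eta}.
\]
The convergence is in $C^1(\partial\bbD)$, because $|a|<1$. Expanding in powers
of $1/\zeta$ gives $|\widehat f_{\pm k}|=4|a|^{k-1}/|2+\eta|^2$ for $k\ge1$.
Since $1-|a|^2=8\Re\eta/|2+\eta|^2$,
\[
\sigma_f^2=\frac{32}{|2+\eta|^4(1-|a|^2)^2}=\frac2{(\eta+\bar\eta)^2}.
\]
This proves Theorem \ref{thm:poisson} and the remaining case of Theorem
\ref{thm:univ}.
\end{proof}

\end{document}
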